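\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rbb}{\mathbb R}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Ncal}{\mathcal N}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Generic torus-invariant metrics]{A short proof of generic irreducibility
and nodal regularity for torus-invariant metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cianci, Judge, Lin and Sutton proved that when a torus acts freely on a closed
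manifold of larger dimension, the Laplacian of a generic invariant metric has
irreducible real eigenspaces and smooth nodal sets. We deduce both statements
from a single lemma on the first variation of the Laplacian, without
infinite-dimensional transversality. The argument also shows that
irreducibility is generic for every torus action, free or not, in dimension at
least two.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Uhlenbeck \cite{U}, the Laplacian $\Delta_g$ of a generic metric
on a closed manifold of dimension at least two has simple eigenvalues, and zero
is a regular value of its eigenfunctions. If $g$ is required to be invariant
under a torus, then the eigenspaces are representations of the torus, and the
most one can ask is that they be irreducible. The purpose of this note is to
give a short proof of the following.

\begin{thm}
\label{thm:main}
Let a $d$-dimensional torus $T$ act smoothly on a closed connected manifold $M$
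of dimension $n\geq 2$, and let $\ell\in\{2,3,\dots,\infty\}$. For every $g$ in a
residual set of $T$-invariant $C^\ell$ metrics, the following hold.
\begin{enumerate}
\item Every real eigenspace of $\Delta_g$ is an irreducible representation of
$T$. Thus it is either a line of invariant functions or a plane containing no
nonzero invariant function.
\item If the action is free and $n>d$, then zero is a regular value of every real
eigenfunction. Thus every nodal set is a smooth
hypersurface.\footnote{As in \cite{CJLS}, this means a regular level set. It has
the differentiability of the eigenfunction, which is at least $C^\ell$.}
\end{enumerate}
\end{thm}

For free actions with $n>d$, this is the main theorem of Cianci, Judge, Lin and
Sutton \cite[Theorem 1.1]{CJLS}. To our knowledge, part (1) has not been recorded
for arbitrary torus actions. The case $d=0$ is allowed, and it is the theorem of
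Uhlenbeck quoted above. For completeness we also derive the application to nodal
domains given in \cite{CJLS}.

\begin{thm}
\label{thm:two}
Suppose that the action is free, that $n>d$, and that $g$ satisfies (1) and (2).
If a non-invariant real eigenfunction vanishes on an orbit, then it has a
connected nodal set and exactly two nodal domains. If $d=1$ and the Euler class
$e\in H^2(M/T;\Zbb)$ has infinite order, then this applies to every non-invariant
real eigenfunction.
\end{thm}

Results of this kind were first obtained by Jung and Zelditch for Kaluza--Klein
metrics on circle bundles, over surfaces in \cite{JZ1} and over bases of any
dimension in \cite{JZ2}. Those papers and \cite{CJLS} all follow Uhlenbeck in
applying the Sard--Smale theorem to a Banach manifold of eigenpairs. The proof in
\cite{CJLS} has four parts. Analytic perturbation theory separates the spectra of
different weights. One transversality argument gives simplicity within a nonzero
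weight, and a second gives regularity of the nodal sets. The invariant
eigenfunctions are handled by quoting \cite{U}.

Here these four parts are replaced by Lemma \ref{lem:key} and two applications of
it. The lemma describes the functions $v$ that are orthogonal to $\dot\Delta u$
for every invariant variation of the metric, where $u$ is an eigenfunction. In
\S\ref{sec:prelim} we reduce to metrics at which a given eigenvalue does not
split, and in \S\ref{sec:var} we prove the lemma. In \S\ref{sec:irr} we apply it
to the sum and difference of two eigenfunctions and obtain (1). In
\S\ref{sec:nodal} we apply it to an eigenfunction and a Green's function, and (2)
follows from the ordinary Sard theorem. Theorem \ref{thm:two} is derived in
\S\ref{sec:circle}.

Several ingredients are borrowed. The first variation of the Laplacian goes back
to Berger \cite{Be}. The operator $\lambda+\frac{n-2}{4}\Delta$ comes from the
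conformal perturbations of Bleecker and Wilson \cite{BW} and Bando and Urakawa
\cite{BU}; see \cite{FHL} for a recent use. The idea of moving the value of an
eigenfunction by means of a Green's function is in \cite{U}. The plan of showing
first that $\Re(u\bar v)=0$ and then that $v/u$ is constant is taken from
\cite[\S5]{CJLS}. There it is carried out for a single nonzero weight, with
perturbations adapted to the fibration $M\to M/T$ and an auxiliary genericity
condition on $g$. Our observation is that, if one begins with conformal
perturbations, then one needs neither the fibration, nor the auxiliary condition,
nor a common weight. This is what allows one lemma to do all of the work.

Generic irreducibility has also been studied for other groups. See Zelditch
\cite{Z} and Morozov and Shelukhin \cite{MS} for finite groups, Schueth \cite{S}
for left-invariant metrics, and Brito and Marrocos \cite{BM} for principal bundles
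with totally geodesic fibers.

\begin{remk}
Freeness cannot simply be omitted from (2). For the rotation action on $S^2$, an
eigenfunction of weight two vanishes at the poles together with its differential.
Compare \cite{JZ2}.
\end{remk}

\section{Preliminaries}
\label{sec:prelim}

Write $T=(\Rbb/2\pi\Zbb)^d$, and let $d\theta$ be its Haar probability measure.
Let $\Mcal^T$ be the space of invariant $C^\ell$ metrics, and let $\Scal^T$ be the
space of invariant $C^\infty$ real symmetric $2$-tensors. Smoothing and then
averaging over $T$ shows that $C^\infty$ metrics are dense in $\Mcal^T$.

Let $0=\lambda_0(g)<\lambda_1(g)\leq\cdots$ be the eigenvalues of
$\Delta_g=-\dv\nabla$, repeated according to multiplicity. By the min-max
principle they are continuous in $g$. Let $E_k(g)$ be the full real eigenspace of
$\lambda_k(g)$. Theorem \ref{thm:main} is trivial for the constants, so we fix
$k\geq1$.

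\subsection{Weights}
A function $u:M\to\Cbb$ has \emph{weight} $\alpha\in\Zbb^d$ if
$u(\theta\cdot x)=e^{i\alpha\cdot\theta}u(x)$. The space $E_k(g)$ is a direct sum
of irreducible real representations, and each such summand $V$ is spanned by
$\Re u$ and $\Im u$ for a function $u$ of some weight $\alpha$. We call $u$ a
\emph{generator} of $V$. If $\alpha=0$, then $\dim V=1$ and we take $u$ to be
real. Otherwise $\dim V=2$. In both cases each element of $V$ is a real multiple
of a translate of $\Re u$. So if zero is a regular value of one element of $V$,
then it is a regular value of every nonzero element.

For complex functions $u$ and $v$, define a real symmetric $2$-tensor
$\sigma(u,v)$ by
\[
\sigma(u,v)(X,X)=\Re\big(Xu\cdot\overline{Xv}\big).
\]
If $u$ and $v$ have the same weight, then $\Re(u\bar v)$ and $\sigma(u,v)$ are
invariant.

\subsection{Elliptic theory}
Fix $p\in(n,\infty)$, so that $W^{m+2,p}\subset C^{m+1}$ for $m\geq0$. We use two
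classical facts.
\begin{itemize}
\item \emph{Elliptic regularity} (see \cite[Chapter 9]{GT}). For $g\in\Mcal^T$
and $z\in\Cbb$, the operator $\Delta_g-z:W^{2,p}\to L^p$ is Fredholm of index
zero, and its kernel is the complex $z$-eigenspace. If $g$ is smooth, then the
same holds for $\Delta_g-z:W^{m+2,p}\to W^{m,p}$, and distributional solutions of
$\Delta_gw=zw$ on an open set are smooth.
\item \emph{Unique continuation} \cite{A}. If $g$ is smooth, then a solution of
$\Delta_gw=zw$ on a connected open set that vanishes on a ball vanishes
identically.
\end{itemize}

Given $g\in\Mcal^T$, choose a closed disc $D\subset\Cbb$ centered at
$\lambda_k(g)$ that contains no other eigenvalue. For $g'$ near $g$, the Riesz
projection
\[
P_{g'}=\frac1{2\pi i}\int_{\partial D}(z-\Delta_{g'})^{-1}\,dz\ :\
L^p\longrightarrow W^{2,p}
\]
has as its range the sum of the complex eigenspaces of $\Delta_{g'}$ with
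eigenvalue in $D$ \cite[III.6]{K}. It commutes with $T$ and with complex
conjugation. It is norm continuous in $g'$ because $\Delta_{g'}:W^{2,p}\to L^p$
is. Of two projections at distance less than one, each maps the range of the other
isomorphically onto its own range. Since $\lambda_k$ is continuous, we find that
for $g'$ near $g$
\begin{equation}
\label{eq:P}
P_{g'}\text{ is injective on }E_k(g),\qquad\text{and}\qquad
E_k(g')\subset P_{g'}E_k(g).
\end{equation}
If $g$ is smooth and $g_t=g+\sum_{j=1}^Nt_jh_j$ with $h_j\in\Scal^T$, then
$\Delta_{g_t}:W^{m+2,p}\to W^{m,p}$ depends smoothly on $t$ for every $m$. Hence,
for smooth $u$ and small $t$, the function $(t,x)\mapsto(P_{g_t}u)(x)$ is smooth.

\subsection{Stable metrics}
Let $\Ical_k$ be the set of $g\in\Mcal^T$ for which $E_k(g)$ is irreducible. Let
$\Ncal_k$ be the set of $g\in\Ical_k$ for which some $\phi\in E_k(g)$ has zero as
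a regular value. Call a smooth metric $g\in\Mcal^T$ \emph{stable} if
$E_k(g')=P_{g'}E_k(g)$ for all smooth $g'\in\Mcal^T$ near $g$.

\begin{lem}
\label{lem:soft}
The sets $\Ical_k$ and $\Ncal_k$ are open in $\Mcal^T$, and the stable metrics are
dense.
\end{lem}

\begin{proof}
If $E_k(g)$ is irreducible, then so is $P_{g'}E_k(g)$, and the inclusion in
\eqref{eq:P} is an equality. Thus $\Ical_k$ is open. So is $\Ncal_k$, because
$P_{g'}\phi\to\phi$ in $C^1$ as $g'\to g$. Among the smooth metrics in a given
nonempty open set, choose one that minimizes $\dim E_k$. By \eqref{eq:P} it is
stable.
\end{proof}

\section{A variational lemma}
\label{sec:var}

Fix a smooth $g\in\Mcal^T$. Write $\Delta=\Delta_g$, $\lambda=\lambda_k(g)>0$,
$L=\Delta-\lambda$, and $\langle u,v\rangle=\int_Mu\bar v$, where integration is
with respect to the Riemannian measure of $g$. Given $h\in\Scal^T$, a dot denotes
the derivative at $t=0$ along $g+th$. Regard $h$ as an endomorphism of $TM$ by
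means of $g$. The gradient of $u$ has derivative $-h\nabla u$, and the logarithm
of the volume density has derivative $\frac12\tr h$. Therefore
\begin{equation}
\label{eq:dotDelta}
\dot\Delta_hu=\dv(h\nabla u)-\tfrac12\,g(\nabla\tr h,\nabla u).
\end{equation}

If $g$ is stable and $u$ is a nonzero complex solution of $Lu=0$, then
$u_t=P_{g+th}u$ satisfies $\Delta_{g+th}u_t=\lambda_k(g+th)\,u_t$. In particular
$\lambda_k(g+th)$ is smooth in $t$, and differentiation gives
\begin{equation}
\label{eq:dotu}
L\dot u+\dot\Delta_hu=\dot\lambda\,u.
\end{equation}

In the next lemma, $\Omega$ will be either $M$ or the complement of an orbit.

\begin{lem}
\label{lem:key}
Let $\Omega\subset M$ be a connected invariant open set of full measure. Let $u$
be a nonzero complex solution of $Lu=0$ on $M$ that vanishes on
$M\setminus\Omega$. Suppose that $v\in L^1(M,\Cbb)$ satisfies:
\begin{enumerate}
\item[(i)] $\langle Lw,v\rangle=0$ for each smooth $w$ that vanishes on
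$M\setminus\Omega$ (so that $v$ is smooth and $Lv=0$ on $\Omega$);
\item[(ii)] $\Re(u\bar v)$ and $\sigma(u,v)$ are invariant on $\Omega$;
\item[(iii)] $\Re\langle\dot\Delta_hu,v\rangle=0$ for each $h\in\Scal^T$.
\end{enumerate}
Then one of the following holds on $\Omega$:
\begin{enumerate}
\item[(a)] $v=isu$ for a real constant $s$;
\item[(b)] $\Im(cu)=\Re(cv)=0$ for a complex constant $c\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
For smooth real $f$ we have $L(fu)=(\Delta f)u-2g(\nabla f,\nabla u)$, and so (i)
gives
\begin{equation}
\label{eq:parts}
\Re\big\langle g(\nabla f,\nabla u),v\big\rangle
=\tfrac12\int_M(\Delta f)\Re(u\bar v).
\end{equation}

First take $h=fg$ with $f$ invariant. Then \eqref{eq:dotDelta} reads
$\dot\Delta_hu=-\lambda fu-\frac{n-2}2g(\nabla f,\nabla u)$. By (iii) and
\eqref{eq:parts},
\[
\int_M\Big(\lambda f+\frac{n-2}4\Delta f\Big)\Re(u\bar v)=0.
\]
Since $\lambda>0$ and $n\geq2$, the operator $\lambda+\frac{n-2}4\Delta$ is a
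bijection of $C^\infty(M)$, and it commutes with $T$. Thus the invariant function
$\Re(u\bar v)$ is orthogonal to all invariant smooth functions and, by averaging,
to all smooth functions. Hence $\Re(u\bar v)=0$.

By \eqref{eq:parts}, the last term of \eqref{eq:dotDelta} now contributes nothing
to (iii). Take $h=\chi\,\sigma(u,v)$, where $\chi\geq0$ is any invariant smooth
function with compact support in $\Omega$. Integration by parts gives
$\int_M\chi\,|\sigma(u,v)|^2=0$. Hence $\sigma(u,v)=0$ on $\Omega$.

On the nonempty open set $\{u\neq0\}\subset\Omega$ we may write $v=i\psi u$ with
$\psi$ real. For each tangent vector $X$ there,
\[
0=\Re\big(Xu\cdot\overline{Xv}\big)=X\psi\cdot\Im(\bar u\,Xu).
\]
A product of two nonzero linear forms is nonzero, so there is a ball on which
$d\psi=0$ or one on which $\Im(\bar u\,du)=0$. In the first case (a) holds on the
ball. In the second case $u$ has constant argument on the ball, and so (b) holds
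there. To conclude, apply unique continuation in $\Omega$ to $v-isu$, or to
$\Im(cu)$ and $\Re(cv)$.
\end{proof}

\section{Generic irreducibility}
\label{sec:irr}

\begin{prop}
\label{prop:irr}
Each stable metric $g$ belongs to $\Ical_k$.
\end{prop}

\begin{proof}
Let $V_1$ and $V_2$ be irreducible subspaces of $E_k(g)$, with generators $u_1$
and $u_2$ of unit $L^2$ norm. We must show that $V_1=V_2$. Set
\[
u=u_1+u_2,\qquad v=u_1-u_2.
\]
We may assume that $u\neq0$. Condition (i) of Lemma \ref{lem:key} holds with
$\Omega=M$, because $Lv=0$. Condition (ii) holds whatever the weights of $u_1$ and
$u_2$ are, because
\[
\Re(u\bar v)=|u_1|^2-|u_2|^2,\qquad
\sigma(u,v)=\sigma(u_1,u_1)-\sigma(u_2,u_2).
\]
Pairing \eqref{eq:dotu} with $v$ gives
$\Re\langle\dot\Delta_hu,v\rangle=\dot\lambda\,(\|u_1\|^2-\|u_2\|^2)=0$, which is
(iii). In case (a) we obtain $(1+is)u_2=(1-is)u_1$, and in case (b) we obtain
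$cu_2=\overline{cu_1}$. Either way $V_1=V_2$.
\end{proof}

\begin{proof}[Proof of part (1) of Theorem \ref{thm:main}]
By Lemma \ref{lem:soft} and Proposition \ref{prop:irr}, each $\Ical_k$ is open and
dense. The required residual set is $\bigcap_k\Ical_k$.
\end{proof}

\section{Nodal sets}
\label{sec:nodal}

From now on the action is free and $n>d$. Let $g$ be stable, let $u$ be a
generator of the irreducible space $E_k(g)$, let $\alpha$ be its weight, and put
$\phi=\Re u$. For $h\in\Scal^T$, the derivative of $P_{g+th}\phi$ at $t=0$ is
$\dot\phi=\Re\dot u$.

\begin{lem}
\label{lem:move}
If $\phi(x)=0$ and $d\phi_x=0$, then $\dot\phi(x)\neq0$ for some $h\in\Scal^T$.
\end{lem}

\begin{proof}
First, $u(x)=0$. For $\alpha=0$ this holds because $u=\phi$. For $\alpha\neq0$ it
holds because $\phi(\theta\cdot x)=\Re(e^{i\alpha\cdot\theta}u(x))$ vanishes with
its differential at $\theta=0$. Thus every element of $E_k(g)$ vanishes on the
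orbit $T\cdot x$. The complement $\Omega$ of this orbit has full measure. It is
connected, since it is a $T$-bundle over the complement of a point in $M/T$, a
closed connected manifold of positive dimension.

The operator $L+P_g:W^{2,p}\to L^p$ is injective and of index zero, hence
invertible. Evaluation at $x$ is continuous on $W^{2,p}$. So there is a real
function $G\in(L^p)^*\subset L^1$ such that $\langle Lw+P_gw,G\rangle=w(x)$ for
all $w\in W^{2,p}$. Taking $w\in E_k(g)$ shows that $G$ is orthogonal to $E_k(g)$,
and therefore $\langle Lw,G\rangle=w(x)$ for all $w$. Let
\[
(\Pi w)(y)=\int_Te^{-i\alpha\cdot\theta}\,w(\theta\cdot y)\,d\theta
\]
be the projection onto functions of weight $\alpha$. It is symmetric and commutes
with $L$. Hence $v=\Pi G\in L^1$ has weight $\alpha$, is real if $\alpha=0$, and
satisfies
\begin{equation}
\label{eq:green}
\langle u,v\rangle=0,\qquad
\langle Lw,v\rangle=(\Pi w)(x)\quad\text{for all smooth }w.
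\end{equation}
In particular (i) and (ii) of Lemma \ref{lem:key} hold. Because $P_{g+th}$
commutes with $T$, the function $\dot u$ has weight $\alpha$. So \eqref{eq:green}
and \eqref{eq:dotu} give
\[
\dot\phi(x)=\Re\langle L\dot u,v\rangle=-\Re\langle\dot\Delta_hu,v\rangle.
\]

Suppose that this vanishes for every $h$. Then Lemma \ref{lem:key} applies. In
case (b), the nonzero real function $cu$ has weight $\alpha$, so $\alpha=0$. Then
$u$, $v$ and $c$ are real, and so $v=0$ on $\Omega$. Thus in both cases $v$ is
almost everywhere a constant multiple of $u$, and \eqref{eq:green} gives
$(\Pi w)(x)=0$ for all smooth $w$. But since the action is free, there is a smooth
$w$ with $w(\theta\cdot x)=e^{i\alpha\cdot\theta}$ for all $\theta$, and then
$(\Pi w)(x)=1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{thm:main}]
Let $g$ and $\phi$ be as above. The set where $\phi$ and $d\phi$ both vanish is
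compact. By Lemma \ref{lem:move} we can therefore choose
$h_1,\dots,h_N\in\Scal^T$ so that the corresponding functions $\dot\phi$ have no
common zero in this set. Put
\[
g_t=g+\sum_jt_jh_j,\qquad F(t,x)=(P_{g_t}\phi)(x).
\]
The smooth function $F$ and its differential have no common zero on
$\{0\}\times M$, and hence none on $B\times M$ for a small ball $B\subset\Rbb^N$
about $0$. Apply Sard's theorem to the projection of the hypersurface $F^{-1}(0)$
to $B$. It follows that zero is a regular value of $F(t,\cdot)$ for almost every
$t\in B$. For small $t$ we have $g_t\in\Ical_k$ and $F(t,\cdot)\in E_k(g_t)$, so
$g$ lies in the closure of $\Ncal_k$.

By Lemma \ref{lem:soft}, each $\Ncal_k$ is thus open and dense. As noted in
\S\ref{sec:prelim}, if $g\in\Ncal_k$, then zero is a regular value of every
nonzero element of $E_k(g)$. Hence (1) and (2) both hold on the residual set
$\bigcap_k\Ncal_k$.
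\end{proof}

\section{Nodal domains and circle bundles}
\label{sec:circle}

The following is the path-lifting argument of \cite[\S\S6--7]{CJLS}, with the lift
written explicitly.

\begin{proof}[Proof of Theorem \ref{thm:two}]
By (1), a non-invariant eigenfunction has the form $\phi=\Re u$, where $u$ is an
eigenfunction of weight $\alpha\neq0$. Let $Z=\phi^{-1}(0)$ and $K=u^{-1}(0)$.
Applying (2) to $\Re(cu)$ for all $c\neq0$ shows that $u:M\to\Cbb$ is a submersion
along $K$. So $K$ is a closed submanifold of codimension two, $M\setminus K$ is
connected, and $Z\setminus K$ is dense in the hypersurface $Z$.

Suppose that $\phi$ vanishes on an orbit $O$. Then $O\subset K$. Given
$y\in Z\setminus K$, choose a path $\gamma:[0,1]\to M$ from $y$ to $O$ that meets
$K$ only at its endpoint. Since $u$ is a submersion there, we can arrange that
$u(\gamma(s))$ is real and positive for $s<1$ close to $1$. A continuous branch
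$a(s)$ of $\arg u(\gamma(s))$ then extends continuously to $[0,1]$. Choose
$\xi\in\Rbb^d$ with $\alpha\cdot\xi=1$. Along the path
\[
s\longmapsto\big((a(0)-a(s))\,\xi\big)\cdot\gamma(s)
\]
the function $u$ is a real multiple of $u(y)$, so this path joins $y$ to $O$
inside $Z$. As $O$ is connected, so is $Z$.

Since zero is a regular value of $\phi$, each point of $Z$ lies in the closure of
exactly one component of $\{\phi>0\}$. This component is locally constant along
$Z$, hence constant. Every component has a boundary point in $Z$, and so
$\{\phi>0\}$ is connected. The same holds for $\{\phi<0\}$.

Finally, let $d=1$. Then $u$ defines a section of a complex line bundle over $M/T$
with Euler class $\pm\alpha e$. If $e$ has infinite order, then this bundle is
nontrivial and the section has a zero. Hence $u$, and with it $\phi$, vanishes on
an orbit.
\end{proof}

\end{document}
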